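\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\EP}{\mathsf{E}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}
\title{Extending vector bundles of small rank from curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Over an algebraically closed field, we show that the determinant is the only obstruction to extending rank $r$ vector bundles from curves to projective schemes of dimension $n$ if and only if $\PP^n$ carries a $\mu$-stable bundle of rank $r$ and degree prime to $r$. We deduce that no hypothesis on the rank is needed when $n\leq 4$. In every dimension, bundles of rank $n-1$ with trivial determinant extend.
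\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $V$ on a curve $C$ in a projective scheme $X$ can only extend to $X$ if its determinant does. Mathur \cite{Mathur} proved the converse when $\mathrm{rank}(V)\geq\dim(X)$, and showed that on a smooth variety the extension can be taken to be $\mu$-stable. We know of no earlier improvement of this bound (see \cite{Sarkar} for a recent application of it). There is a reason to expect difficulties: on $X=\PP^n$ any improvement produces indecomposable bundles of rank less than $n$, and few of those are known. In this paper we show that $\PP^n$ is the only source of difficulty. A single suitable bundle on $\PP^n$ solves the extension problem in its rank for all curves in all projective schemes of dimension $n$.

Throughout, the ground field $k$ is algebraically closed of arbitrary characteristic. A \emph{curve} in $X$ is any closed subscheme of dimension at most one.

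\begin{Theorem}[Main Theorem]\label{main}
For integers $n,r\geq2$ the following are equivalent.
\begin{enumerate}
\item For every projective $k$-scheme $X$ with $\dim(X)\leq n$ and every curve $C\subset X$, a rank $r$ vector bundle on $C$ extends to $X$ whenever its determinant does.
\item The same holds for $X=\PP^n$ and smooth connected curves $C$.
\item There is a $\mu$-stable vector bundle $E$ of rank $r$ on $\PP^n$ with $c_1(E)$ prime to $r$.
\end{enumerate}
If these conditions hold and $(X,\OO_X(1))$ is a normal polarized variety with $2\leq\dim(X)\leq n$, then the extension in \textup{(1)} can be chosen to be $\mu$-stable.
\end{Theorem}

There is a companion statement for determinants which are powers. For $e\in\mathbf{Z}$, consider the following property.
\begin{quote}
$\EP(n,r,e)$: for every projective $k$-scheme $X$ with $\dim(X)\leq n$, every curve $C\subset X$ and every line bundle $L$ on $X$, each rank $r$ bundle $V$ on $C$ with $\det(V)\cong L^{e}|_C$ extends to a bundle on $X$ with determinant $L^e$.
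\end{quote}
Twisting by powers of $L$ shows that $\EP(n,r,e)$ implies $\EP(n,r,e')$ for all $e'\in e\mathbf{Z}+r\mathbf{Z}$. The case $e=r$ is equivalent to the case of trivial determinant.

\begin{Theorem}\label{powers}
Let $n,r\geq2$ and $e\geq1$. Then $\EP(n,r,e)$ holds if and only if some $\mu$-stable vector bundle on $\PP^n$ restricts to $\OO^{\oplus r-1}\oplus\OO(e)$ on some line. Moreover, $\EP(n,2,2)$ holds if and only if $\PP^n$ carries a $\mu$-stable bundle of rank two.
\end{Theorem}

Applying our results to the bundles of Horrocks--Mumford \cite{HM}, Tango \cite{Tango} and Horrocks \cite{Horrocks} gives unconditional statements below Mathur's bound.

\begin{Theorem}\label{cases}
Let $C$ be a curve in a projective $k$-scheme $X$, let $L$ be a line bundle on $X$, and let $V$ be a vector bundle of rank $r\geq1$ on $C$ with $\det(V)\cong L|_C$. Then $V$ extends to a vector bundle on $X$ with determinant $L$ in each of the following cases:
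\begin{enumerate}
\item $\dim(X)\leq4$ and $r$ is arbitrary;
\item $r\geq\dim(X)-1$ and $L$ is an $r$-th power, for instance $L=\OO_X$;
\item $\dim(X)=5$, $\mathrm{char}(k)\neq2$, and either $r\geq4$, or $r=3$ and $L$ is a cube.
\end{enumerate}
If $X$ is a normal variety of dimension at least two, the extension can be chosen to be $\mu$-stable for any given polarization.
\end{Theorem}

Theorems \ref{main} and \ref{powers} characterize the optimal range of ranks, but they do not compute it, and we do not settle the remaining existence questions on $\PP^n$. In particular, we do not know whether the condition on $L$ in Theorem \ref{cases}(2) can be dropped in every dimension. Hartshorne \cite{Hartshorne} conjectured that rank two bundles on $\PP^n_{\mathbf{C}}$ split for $n\geq7$, which would make the extension theorem false in rank two for these $n$. Conversely, by Theorem \ref{powers}, one non-extendable rank two bundle with trivial determinant, on any curve in any projective $n$-fold, would rule out all stable rank two bundles on $\PP^n$.

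\medskip
\noindent Whereas \cite{Mathur} uses elementary transformations, our extensions are twists of pullbacks along finite maps $X\to\PP^n$. The argument has three parts:
\begin{enumerate}
\item a holonomy group, in the spirit of Balaji--Koll\'ar \cite{BK}, shows that a certain Atiyah bundle on $\PP^n$ has positive slopes;
\item an estimate of Grauert--M\"ulich type makes this bundle ample on a rational curve;
\item a map $C\to\PP^n$ which factors through that rational curve is deformed until it induces a twist of $V$.
\end{enumerate}

\begin{Example}\label{example}
Let $C$ be a curve in a projective fourfold $X$ and let $M$ be an arbitrary line bundle on $C$. Then $M\oplus M^\vee$ itself extends to $X$. In fact, every rank two bundle on $C$ whose determinant extends is the restriction of a twist of $f^*F$, where $F$ is the Horrocks--Mumford bundle and $f:X\to\PP^4$ is a suitable finite map.
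\end{Example}

\section{Some Lemmas}

\begin{center}\emph{From now on $n,r\geq2$, and (semi)stable means $\mu$-(semi)stable.}\end{center}

We first dispose of stability. Since arbitrary curves are allowed, it can be imposed by adding a component to $C$.

\begin{lemma}\label{stable}
Let $X$ be a projective $k$-scheme and $L$ a line bundle on $X$.
\begin{enumerate}
\item Let $C_1,C_2\subset X$ be curves with finite intersection and let $V_i$ be a rank $r$ bundle on $C_i$ with determinant $L|_{C_i}$. Then there is a bundle on $C_1\cup C_2$ with determinant $L|_{C_1\cup C_2}$ which restricts to $V_1$ and $V_2$.
\item If $\EP(n,r,e)$ holds and $(X,\OO_X(1))$ is a normal polarized variety with $2\leq\dim(X)\leq n$, then the extensions to $X$ in $\EP(n,r,e)$ can be chosen to be stable.
\end{enumerate}
\end{lemma}

\begin{proof}
The scheme $C_1\cup C_2$ is the pushout of $C_1$ and $C_2$ along $Z=C_1\cap C_2$, so vector bundles can be glued along $Z$. As the $V_i|_Z$ are free, there is an isomorphism between them compatible with the identifications of their determinants with $L|_Z$. This proves (1).

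For (2), let $B$ be a general complete intersection curve of divisors in $|\OO_X(m)|$ with $m\gg0$. It lies in the smooth locus of $X$, is smooth and connected of genus at least two, and has finite intersection with $C$. Such a curve carries stable bundles of every rank and determinant. Glue one of rank $r$ and determinant $L^e|_B$ to $V$, and extend the result to a bundle $W$ on $X$. By openness of stability, $W$ is stable on a general complete intersection curve of this type. A saturated destabilizing subsheaf of $W$ would destabilize that restriction, so $W$ is stable.
\end{proof}

Next we compare slopes on $\PP^n$ with splitting types on rational curves. In characteristic zero the following estimate holds with a bounded error, by the method of Grauert and M\"ulich (see \cite{OSS} for lines, and \cite{LRT} for related results on curves of higher degree). To cover all characteristics, we replace the first derivative in that method by a full Taylor expansion.

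\begin{lemma}\label{GM}
Let $F$ be a vector bundle of rank $\rho$ on $\PP^n$. For a general map $g:\PP^1\to\PP^n$ of degree $d$, write $g^*F=\bigoplus\OO(a_i)$ with $a_1\geq\dots\geq a_\rho$. Then
\[a_1=d\,\mu_{\max}(F)+O(\sqrt d).\]
In particular, tensor products of semistable bundles on $\PP^n$ are semistable, and if $\mu_{\min}(F)>0$ then $g^*F$ is ample for all $d\gg0$.
\end{lemma}

\begin{proof}
Maps of degree $d$ form an open subset $U$ of the projective space of $(n+1)$-tuples of binary forms of degree $d$. Its complement has codimension $n\geq2$, and the evaluation map $\mathrm{ev}:\PP^1\times U\to\PP^n$ satisfies $\mathrm{ev}^*\OO(1)=\OO(d,1)$. A general $g$ avoids any given subset of codimension two, so $a_1\geq d\mu_{\max}(F)$. Also $a_i=O(d)$, since $F$ and $F^\vee$ have globally generated twists.

Fix $j<\rho$ and put $\delta=a_j-a_{j+1}$ and $\alpha=a_1+\dots+a_j$. We claim that
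\begin{equation}\label{dichotomy}
\delta^2\leq\kappa d\qquad\text{or}\qquad\alpha\leq jd\,\mu_{\max}(F),
\end{equation}
where $\kappa$ depends only on $F$. We may assume $\delta>0$. Set $\Lambda=\bigwedge^jF$. Then $g^*\Lambda$ is the sum of $\OO(\alpha)$ and of line bundles of degree at most $\alpha-\delta$. The top summands sweep out a saturated rank one subsheaf $\mathcal{L}\subset\mathrm{ev}^*\Lambda$, which is reflexive and hence a line bundle. Dualizing a presentation of $\Lambda^\vee$ gives an exact sequence
\[0\to\Lambda\to\OO(m)^{\oplus N}\to\OO(m')^{\oplus N'},\qquad m'>m,\]
independent of $d$, in which $\Lambda$ is a subbundle. Write $\mathcal{L}=\OO(\alpha,m-b)$. Its inclusion in $\mathrm{ev}^*\OO(m)^{\oplus N}$ is a vector $\Phi(z;g)$ of forms of bidegree $(md-\alpha,b)$. Whenever $g(z)\neq0$, this vector lies in the subspace of $k^N$ given by the fiber of $\Lambda$ at $g(z)$.

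Let $B$ be a general line in the space of tuples. It lies in $U$, and $\Phi$ has finitely many zeros on $\PP^1\times B$, so $\mathcal{L}$ remains saturated there. Twist by $\OO(\delta-1-\alpha,-m)$ and push forward to $B$. The twisted quotient $\mathrm{ev}^*\Lambda/\mathcal{L}$ is torsion-free and has no sections on a general fiber, so its direct image vanishes. We get an exact sequence
\[0\to\OO_B(-b)^{\oplus\delta}\to\OO_B^{\oplus N_1}\to\OO_B(m'-m)^{\oplus N_2},\qquad N_1=N(md+\delta-\alpha).\]
The image of the last map has degree $\delta b$ and rank at most $N_1$. Hence $\delta b\leq(m'-m)N_1=O(d)$. If $\delta\leq b$, this is the first alternative in \eqref{dichotomy}.

Suppose $b<\delta$. Fix a general $g$ and any $(n+1)$-tuple $h$ of forms of degree $d-1$. For $z\in k^2$ let $l_z$ be the linear form $z_1Z_0-z_0Z_1$, which vanishes at $z$, and expand
\[\Phi(z;g+\tau l_zh)=\sum_{i=0}^b\tau^i\Phi_i(z).\]
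The vector $\Phi_i$ is homogeneous of degree $md-\alpha+i$. Since $(g+\tau l_zh)(z)=g(z)$, it is a section of $(g^*\Lambda)(i-\alpha)$, and since $i<\delta$ it lies in the top summand. Thus $\Phi(z;g')$ is proportional to $\Phi(z;g)$ whenever $g'(z)=g(z)$. For fixed $z$, the rational map $[\Phi(z;g)]$ therefore factors through the linear surjection $g\mapsto g(z)$. Both $\mathrm{ev}$ and $\mathcal{L}$ are invariant under reparametrization of $\PP^1$, so $\mathcal{L}$ is generically the pullback of a rank one subsheaf of $\Lambda$. That subsheaf is generically spanned by a decomposable vector, so it comes from a saturated subsheaf $F'\subset F$ of rank $j$. A general $g$ avoids the locus where $F/F'$ is not locally free. Hence $\alpha=d\deg(F')$, and \eqref{dichotomy} follows.

Now let $j\leq\rho$ be the least index satisfying the second inequality in \eqref{dichotomy}, which does hold for $j=\rho$. Then $a_j\leq d\mu_{\max}(F)$ and $a_1-a_j\leq\rho\sqrt{\kappa d}$. This proves the estimate. It implies that $\mu_{\max}$ is additive on tensor products, and applying it to $F^\vee$ gives the last assertion.
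\end{proof}

Call a bundle on a projective space \emph{projectively trivial} if it has the form $\OO(a)^{\oplus r}$. Recall that a bundle on $\PP^n$ which is trivial on all lines through a point $x$ is trivial \cite[Theorem I.3.2.1]{OSS}. The proof works over any $k$: on the blow-up of $x$ the bundle is pulled back from $\PP^{n-1}$, and it is trivial on the exceptional section.

We need a rational curve on which one bundle is ample while another is not projectively trivial. We find it by the familiar device of attaching a very positive curve and smoothing (compare \cite[II.7]{Kollar}).

\begin{lemma}\label{jump}
Let $E$ and $A$ be vector bundles on $\PP^n$. Suppose that $E$ has rank $r$ and is not projectively trivial, and that $\mu_{\min}(A)>0$. Then there is a map $g:\PP^1\to\PP^n$ such that $g^*A$ is ample, $g^*E$ is not projectively trivial, and $\deg(g^*E)\equiv c_1(E)\pmod r$.
\end{lemma}

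\begin{proof}
If $r\nmid c_1(E)$, apply Lemma \ref{GM} with $d\equiv1\pmod r$. Otherwise we may assume $c_1(E)=0$. Choose $g_1$, of degree $d$, with $g_1^*A$ ample. We are done unless $g_1^*E$ is trivial, so assume that it is.

View maps as tuples of binary forms and put $x=g_1(0,1)\in k^{n+1}$. There is a line through $[x]$ on which $E$ is nontrivial. Let $g_0$ be a degree $d$ cover of it with $g_0(0,1)=x$, and set $g_u=(1-u)g_0+ug_1$. Choose $b$ so that $(g_0^*A)(b)$ is globally generated. Composing $g_1$ with a cover of large degree gives a map $\gamma$, of degree $d'$ say, such that $\gamma(1,0)=x$, $\gamma^*E$ is trivial, and $(\gamma^*A)(-b-2)$ is globally generated.

Over the $(u,t)$-plane consider the flat family of curves $w_1z_0=tz_1w_0$ in $\PP^1\times\PP^1$, and the tuple
\[g_u(z)\,w_0^{d'}+z_1^d\,\gamma(w)-z_1^dw_0^{d'}x.\]
For $t\neq0$ the fiber is $\PP^1$. For $t=0$ it has two components, on which the tuple restricts to $g_u$ and $\gamma$. Thus it defines a family of maps $f$ to $\PP^n$ over a neighborhood $T$ of the origin. The bundle $f^*A\otimes\OO(b,-b-2)$ has no $H^1$ on the central fiber, and after shrinking $T$ it has none on any fiber. So $f^*A$ is ample on the fibers with $t\neq0$.

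The bundle $f^*E\otimes\OO(-1,0)$ has Euler characteristic zero on the fibers. Hence the locus $\Theta\subset T$ where it has a nonzero section is locally the zero set of one determinant. At $(u,0)$ its space of sections is $H^0((g_u^*E)(-1))$, which is nonzero for $u=0$ and zero for general $u$. Therefore $\Theta$ has a positive-dimensional component through the origin which is not contained in $\{t=0\}$. Any point of $\Theta$ with $t\neq0$ gives the required map.
\end{proof}

We now introduce the bundle which governs our deformation problem. Let $E$ be a rank $r$ bundle on $\PP^n$ with $c_1(E)=c$, and consider the smooth group
\[\Gamma=\{(\gamma,t)\in\GL_r\times\mathbf{G}_m:\det(\gamma)=t^c\}.\]
A $\Gamma$-torsor is a rank $r$ bundle $V$ together with a line bundle $M$ and an isomorphism $\det(V)\cong M^c$. Thus $(E,\OO(1))$ defines a $\Gamma$-torsor $Y_E\to\PP^n$. Let $\At_E=T_{Y_E}/\Gamma$ be its Atiyah bundle. Since $Y_E/\SL_r=\mathbf{A}^{n+1}\setminus0$, there is an exact sequence
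\begin{equation}\label{atiyah}
0\to\End_0(E)\to\At_E\to\OO(1)^{\oplus n+1}\to0,
\end{equation}
where $\End_0$ denotes traceless endomorphisms. Twisting $E$ does not change $\At_E$. The next lemma is the heart of the paper.

\begin{lemma}\label{transfer}
If $\mu_{\min}(\At_E)>0$, then $\EP(n,r,c_1(E))$ holds. Moreover, each extension can be taken to be a twist of $f^*E$ for a finite map $f:X\to\PP^n$.
\end{lemma}

\begin{proof}
After twisting we may assume $1\leq c\leq r$. The bundle $E$ is not projectively trivial, since otherwise \eqref{atiyah} would split and $\At_E$ would have a trivial quotient. Take the map given by Lemma \ref{jump} for $A=\At_E$, and compose it with a cover $\PP^1\to\PP^1$ of degree $r^2+1$. Call the result $g$, let $d$ be its degree, and write
\[g^*\At_E=\bigoplus\OO(b_i),\qquad g^*E=\bigoplus\OO(\lambda_i),\qquad dc=ra+c,\]
where $b_i>0$, $\lambda_1\geq\dots\geq\lambda_r$ and $a\in\mathbf{Z}$. For $0<j<r$, the number $\lambda_1+\dots+\lambda_j-jdc/r$ is a positive multiple of $(r^2+1)/r$, so it exceeds $c$. Thus $\lambda$ dominates $(a+c,a,\dots,a)$. As usual for the dominance order, the latter sequence is then obtained from $\lambda$ by finitely many moves which replace two entries $x,y$ with $x\geq y+2$ by $x-1,y+1$. Each move comes with an exact sequence on $\PP^1$:
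\begin{equation}\label{move}
0\to\OO(y)\to\OO(x-1)\oplus\OO(y+1)\to\OO(x)\to0.
\end{equation}

Let $X,C,L,V$ be as in $\EP(n,r,c)$, and fix an ample $\OO_X(1)$. Put $M=L(rN)$ with $N$ so large that:
\begin{itemize}
\item $M$ is very ample and $V(cN)$ is globally generated;
\item $H^1(C,M^{b_i}|_C)=0$ for all $i$;
\item $I_C\otimes M^d$ is globally generated and $H^1(X,I_C\otimes M^d)=0$.
\end{itemize}
Call a bundle $V'$ on $C$ \emph{attained} if there is a map $f:C\to\PP^n$ with
\[f^*E\cong V',\qquad f^*\OO(1)\cong M^d|_C,\qquad H^1(C,f^*\At_E)=0.\]

\emph{Claim: if $0\to V_1\to V'\to V_2\to0$ is an exact sequence of vector bundles and $V_1\oplus V_2$ is attained, then so is $V'$.}

Let $f_0$ attain $V_1\oplus V_2$. Scaling the extension class gives a bundle on $C\times\mathbf{A}^1$ with constant determinant, equal to $V_1\oplus V_2$ over $0$ and isomorphic to $V'$ over every other closed point. Together with $M^d$, it defines a $\Gamma$-torsor $Y$ on $C\times\mathbf{A}^1$ whose restriction over $0$ is $f_0^*Y_E$. The scheme $Z=(Y\times Y_E)/\Gamma$ is smooth and affine over $C\times\mathbf{A}^1\times\PP^n$, hence smooth and quasi-projective over $C\times\mathbf{A}^1$. A section of $Z$ over $C\times\{t\}$ is a map $f:C\to\PP^n$ with an isomorphism $f^*Y_E\cong Y_t$. The relative tangent bundle of $Z$ pulls back along this section to $f^*\At_E$.

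These sections are parametrized by an open subscheme of a relative Hilbert scheme over $\mathbf{A}^1$. As $Z$ is smooth over $C\times\mathbf{A}^1$, infinitesimal lifts of a section exist locally on $C$, and the obstruction to gluing them lies in $H^1(C,f^*\At_E)$. So the scheme of sections is smooth over $\mathbf{A}^1$ at $f_0$, and every neighborhood of $f_0$ contains a point over some $t\neq0$. The vanishing of $H^1$ is an open condition, and the claim follows.

Two general sections generate $M|_C$ and define $\pi:C\to\PP^1$ with $\pi^*\OO(1)=M|_C$. The map $g\circ\pi$ attains $\bigoplus M^{\lambda_i}|_C$. Apply the claim to the pullbacks of the sequences \eqref{move}, with the unchanged summands added to the first two terms. This shows that $M^a\otimes(\OO_C^{\oplus r-1}\oplus M^c|_C)$ is attained. Next, the $r\times(r-1)$ matrices of rank less than $r-1$ have codimension two. Hence, by Serre's argument, $r-1$ general sections of $V(cN)$ are independent at every point of $C$, and they give an exact sequence
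\[0\to\OO_C^{\oplus r-1}\to V(cN)\to M^c|_C\to0.\]
By the claim again, $M^a\otimes V(cN)$ is attained by some $f:C\to\PP^n$.

It remains to extend $f$ to $X$. The lifts to $H^0(X,M^d)^{n+1}$ of the sections defining $f$ form a nonempty affine space under $H^0(I_C\otimes M^d)^{n+1}$. Those which vanish at a given point of $X\setminus C$ have codimension $n+1>\dim(X)$. So a general lift vanishes nowhere and defines an extension $f:X\to\PP^n$, which is finite because $M$ is ample. The bundle $f^*E\otimes M^{-a}(-cN)$ restricts to $V$, and its determinant is $M^{dc-ra}(-rcN)=L^c$.
\end{proof}

To apply this lemma we must control the subsheaves of $\End(E)$. Put $G=\PGL_r$ and let $P\to\PP^n$ be the $G$-torsor of $E$. For a representation $R$ of $G$, let $R_P$ be the associated vector bundle. A subgroup of $G$ is \emph{irreducible} if it preserves no nonzero proper subspace of $k^r$. We say that $E$ is \emph{full} if it is stable and $P$ has no reduction to a smooth connected irreducible closed subgroup $H\neq G$.

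In characteristic zero, the following lemma is essentially contained in the theory of holonomy groups of Balaji and Koll\'ar \cite{BK}. Holonomy group schemes in positive characteristic are studied in \cite{BP}. We prove the version we need, using the Frobenius descent argument of Mehta and Ramanathan \cite{MR}.

\begin{lemma}\label{holonomy}
Let $E$ be full and let $R$ be a representation of $G$. Then $R_P$ is semistable of degree zero, and each saturated subsheaf of degree zero is $R'_P$ for a $G$-submodule $R'\subset R$.
\end{lemma}

\begin{proof}
Every $R_P$ has degree zero, since $G$ has no characters. Every $R$ is a subquotient of a sum of tensor powers of the faithful self-dual representation $\mathfrak{gl}_r$. So $R_P$ is semistable by Lemma \ref{GM}.

Reflexive semistable sheaves of degree zero form an abelian category, in which the subobjects are the saturated subsheaves of degree zero. Let $\mathcal{T}$ be the full subcategory of subquotients of the bundles $R_P$. With the reflexive tensor product it is a Tannakian category with a tensor generator, and the generic fiber is a fiber functor. As $k$ is algebraically closed, $\mathcal{T}$ is neutral \cite[6.20]{Deligne}. By Tannaka duality \cite[2.11, 2.21, 3.2]{DM}, it is the category of representations of a closed subgroup scheme $H\subset G$, and $P$ has a reduction $P_H$ to $H$ at the generic point. The saturated degree zero subsheaves of $R_P$ correspond to the $H$-submodules $R'\subset R$, the subsheaf attached to $R'$ having generic fiber $P_H\times^HR'$. We must show that $H=G$.

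First, $H$ is reduced. Suppose $\mathrm{char}(k)=p>0$, and let $R^{(j)}$ be the $j$-th Frobenius twist of $R$, so that $(R^{(j)})_P=\Fr^{j*}R_P$. If $j\geq1$ and $S\subset\Fr^{j*}R_P$ is saturated of degree zero, the canonical connection induces a linear map
\[S\to(\Fr^{j*}R_P/S)\otimes\Omega^1\subset(\Fr^{j*}R_P/S)(-1)^{\oplus n+1},\]
which vanishes by semistability. By Cartier descent \cite[Theorem 5.1]{Katz} and induction, $S$ is pulled back from a saturated degree zero subsheaf of $R_P$. So every $H$-submodule of $R^{(j)}$ is the twist of an $H$-submodule of $R$. Now choose a representation $R$ and a subspace $R'$ whose scheme-theoretic stabilizer is $H_{\mathrm{red}}$. The matrix coefficients of $R'\to R/R'$ are nilpotent on $H$, so $R'^{(j)}$ is $H$-stable for $j\gg0$. Hence $R'$ is $H$-stable and $H=H_{\mathrm{red}}$.

Second, $H$ is irreducible. An invariant subspace $0\neq U\subsetneq k^r$ would determine a saturated subsheaf $E'\subset E$. Then $\mathcal{H}om(E,E')$ would correspond to the submodule $\mathrm{Hom}(k^r,U)\subset\mathfrak{gl}_r$ and so have degree zero, contrary to the stability of $E$.

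It follows that $H^0$ is reductive, so $G/H$ is affine \cite{Richardson}. Embed it equivariantly as the closed orbit of a vector $v$ in a representation $R$. The $H$-invariant vector $v$ gives a global section of $R_P$. This section lies in the closed subscheme $P/H$ generically, and hence everywhere. Thus $P$ reduces to $H$ on all of $\PP^n$, and then to $H^0$ because $\PP^n$ is simply connected. By Clifford's theorem, $k^r$ is semisimple under the preimage of $H^0$ in $\GL_r$. As $E$ is indecomposable, $H^0$ must be irreducible. Since $E$ is full, $H^0=G$.
\end{proof}

In characteristic $p$ a full bundle can fail the hypothesis of Lemma \ref{transfer}. This only happens for Frobenius pullbacks, and does no harm.

\begin{lemma}\label{full}
Let $E$ be full. Then either $\mu_{\min}(\At_E)>0$, or $\mathrm{char}(k)=p>0$ and $E$ is a twist of $\phi^*E'$, where $E'$ is full and $\phi$ is the map $[x_i]\mapsto[x_i^p]$. In either case $\EP(n,r,c_1(E))$ holds.
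\end{lemma}

\begin{proof}
We use two elementary facts. First, a proper $G$-submodule of $\mathfrak{sl}_r$ consists of scalars. Indeed, by taking weight components and conjugating by elementary matrices, a submodule containing a non-scalar matrix contains some matrix unit $e_{ij}$ with $i\neq j$, then all of them, and then all $e_{ii}-e_{jj}$. Second, $\mathfrak{pgl}_r$ has no invariants. Indeed, if $\gamma A\gamma^{-1}-A$ is scalar for all $\gamma$, it defines a homomorphism $G\to\mathbf{G}_a$, so it vanishes and $A$ is scalar. By Lemma \ref{holonomy}, the bundle $\mathrm{ad}(P)=(\mathfrak{pgl}_r)_P$ therefore has no nonzero sections.

Suppose that $\At_E^\vee$ has a nonzero saturated subsheaf $S$ with $\deg(S)\geq0$. By the dual of \eqref{atiyah}, $S$ has degree zero and injects into $(\mathfrak{sl}_r^\vee)_P$. It is reflexive and agrees with its saturation there in codimension one, so it is saturated. By Lemma \ref{holonomy}, $S$ is dual to $(\mathfrak{sl}_r/\mathfrak{m})_P$ for a proper submodule $\mathfrak{m}$. The kernel of $\At_E\to S^\vee$ is thus an extension of $\OO(1)^{\oplus n+1}$ by $\mathfrak{m}_P$.

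The natural map from $\At_E$ to the Atiyah bundle $T_P/G$ kills scalars. We obtain a map $\OO(1)^{\oplus n+1}\to T_P/G$ lifting the Euler map to $T_{\PP^n}$. It sends the kernel $\OO$ of the Euler map into $\mathrm{ad}(P)$, and hence to zero. So $P$ has a connection, and this induces a connection on $\End(E)$ compatible with multiplication.

In characteristic zero this forces $\End(E)$ to be trivial on every line. Then $E$ is projectively trivial, contradicting stability. In characteristic $p$, the curvature and the $p$-curvature are maps from $\End(E)$ to $\End(E)\otimes\Omega^2$ and $\End(E)\otimes\Fr^*\Omega^1$, and they vanish by semistability. By Cartier descent, $\End(E)$ is the pullback under $\phi$ of an Azumaya algebra. As $\mathrm{Br}(\PP^n)=0$, it follows that $E$ is a twist of $\phi^*E'$ for some bundle $E'$. Destabilizing subsheaves and reductions of structure group pull back, so $E'$ is full.

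This descent cannot be repeated indefinitely. Indeed, $\phi$ maps each line onto a line with degree $p$, so after $j$ steps the splitting numbers of $E$ on any line are all congruent modulo $p^j$, while on some line they are not all equal. Hence Lemma \ref{transfer} applies to a bundle $E''$ with $c_1(E)\equiv p^jc_1(E'')\pmod r$, and $\EP(n,r,c_1(E''))$ implies $\EP(n,r,c_1(E))$.
\end{proof}

Finally, we need ways to recognize full bundles. We call $E$ a \emph{tensor product} if $E\cong E_1\otimes E_2$ with both factors of rank at least two.

\begin{lemma}\label{recognize}
A stable bundle $E$ of rank $r$ on $\PP^n$ is full in each of the following cases:
\begin{enumerate}
\item $E$ restricts to $\OO^{\oplus r-1}\oplus\OO(e)$ on some line, with $e\geq1$;
\item $c_1(E)$ is prime to $r$ and $E$ is not a tensor product;
\item $r=2$;
\item $r=3$, $\mathrm{char}(k)\neq2$, and $E$ is not a twist of $\End_0(F)$ with $F$ of rank two.
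\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $P$ reduces to a smooth connected irreducible $H\subset G$. Its preimage $\widetilde H\subset\GL_r$ is reductive, and $H$ is semisimple by Schur's lemma. If $H$ has rank $r-1$, we may assume that $\widetilde H$ contains the diagonal torus. Its roots then form a root subsystem of $A_{r-1}$, so $\widetilde H$ is the group of block diagonal matrices for some partition of the basis, and irreducibility gives $H=G$.

This proves (3). In case (4), the only other possibility is that $H$ has rank one. An irreducible three-dimensional representation of $\SL_2$ is a Frobenius twist of the adjoint representation, so $H$ would be $\PGL_2$ in its adjoint embedding. Since $\mathrm{Br}(\PP^n)=0$, this is excluded by hypothesis.

For the other cases, recall that an $H$-torsor on $\PP^1$ reduces to a maximal torus (Grothendieck; see \cite{Harder} for arbitrary characteristic). So if $E$ has splitting type $(a_1,\dots,a_r)$ on a line, then $H$ has a cocharacter $\lambda$ conjugate in $G$ to $t\mapsto\mathrm{diag}(t^{a_1},\dots,t^{a_r})$.

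In case (1) we may therefore assume that a maximal torus $T$ of $\widetilde H$ contains all the matrices $\mathrm{diag}(1,\dots,1,t)$. The last coordinate axis is then a weight space of $T$, of weight $\chi$ say. For every $\chi'$ in the Weyl orbit of $\chi$, some cocharacter of $T$ acts by $t$ on the line of weight $\chi'$ and trivially on the other weight spaces. The product of these cocharacters is Weyl invariant, hence central, hence scalar. So these lines span $k^r$, the torus $T$ has dimension $r$, and $H=G$.

In case (2), suppose that $H$ has more than one simple factor. Then $k^r$ is a tensor product of projective representations of the factors, so $H\subset\PGL_a\times\PGL_s$ with $as=r$ and $a,s\geq2$. Since $\mathrm{Br}(\PP^n)=0$, this makes $E$ a tensor product. Thus $H$ is almost simple, of rank $l\leq r-1$. Let $\pi_1(H)$ be its cocharacter lattice modulo its coroot lattice. The homomorphism $\pi_1(H)\to\pi_1(G)=\mathbf{Z}/r$ sends $\lambda$ to $c_1(E)$, so it is surjective. But the fundamental group of an irreducible root system of rank $l$ has order at most $l+1$. Hence $l=r-1$ and $H=G$.
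\end{proof}

\section{Proof of the main theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{powers}}]
The stated conditions are sufficient by Lemma \ref{recognize}(1),(3) and Lemma \ref{full}. To see that they are necessary, apply Lemma \ref{stable}(2) to the bundle $\OO^{\oplus r-1}\oplus\OO(e)$ on a line in $\PP^n$.
\end{proof}

For example, $T_{\PP^r}(-1)$ is stable and has splitting type $(0,\dots,0,1)$. So $\EP(n,r,1)$ holds for $r\geq n$, which recovers the theorem of \cite{Mathur}.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Clearly (1) implies (2). Assume (2), and extend a stable rank $r$ bundle with determinant $\OO(1)$ from a smooth complete intersection curve of genus at least two. The extension has $c_1=1$, and it is stable by the proof of Lemma \ref{stable}(2). This gives (3).

We show by induction on $r$ that (3) implies $\EP(n,r,1)$. This gives (1), and the last assertion then follows from Lemma \ref{stable}. By the remark above we may assume $n>r$, so $n\geq3$. By Lemmas \ref{recognize}(2) and \ref{full}, it is enough to find a bundle as in (3) which is not a tensor product.

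Suppose, then, that $E=E_1\otimes E_2$ with factors of ranks $a,s\geq2$. The bundle $E_1$ is stable. Since $c_1(E)=s\,c_1(E_1)+a\,c_1(E_2)$, both $c_1(E_1)$ and $s$ are prime to $a$. In particular $r\geq6$, and $\EP(n,a,1)$ holds by induction. We will apply it on a spectral cover of $\PP^n$ in order to change the splitting type of $E$ on one line.

Fix a line $\ell$. By the Mehta--Ramanathan restriction theorem \cite[Theorem 7.2.1]{HL}, there is a smooth complete intersection curve $B$, disjoint from $\ell$, on which $E$ is semistable. Write $E_2|_\ell=\OO(b)\oplus E_2'$. For $m\gg0$ choose $0\neq\sigma\in H^0(\ell,\OO(m))$, and lift the block matrix $\mathrm{diag}(\sigma,0)$ to a map $\theta:E_2\to E_2(m)$ on $\PP^n$. The characteristic polynomial of $\theta$ cuts out a subscheme $Y$ of the total space of $\OO(m)$. The projection $\pi:Y\to\PP^n$ is finite, so $Y$ is projective of dimension $n$. By the Cayley--Hamilton theorem, $E_2=\pi_*N$ for a coherent sheaf $N$ on $Y$. The graphs $\ell_1$ of $\sigma$ and $\ell_2$ of $0$ lie in $Y$ and have finite intersection. The restriction of $N$ to $\pi^{-1}(\ell)$ is the direct sum of $\OO(b)$ on $\ell_1$ and $E_2'$ on $\ell_2$.

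Let $u$ be a large integer. By Lemma \ref{stable}(1), the curve $\pi^{-1}(B)\cup\ell_1\cup\ell_2$ carries a bundle $V$ with determinant $\pi^*\det(E_1)$, which agrees with $\pi^*E_1$ on $\pi^{-1}(B)$ and on $\ell_2$, and satisfies
\[V|_{\ell_1}\cong\OO(u)\oplus\OO(c_1(E_1)-u)\oplus\OO^{\oplus a-2}.\]
Extend $V$ to a bundle $W$ on $Y$ and put $K=\pi_*(W\otimes N)$. Since $\pi$ is finite, $W$ is trivial locally over $\PP^n$. So $K$ is locally isomorphic to $E_2^{\oplus a}$, and is a vector bundle of rank $r$. We have $K|_B\cong E|_B$. Hence $c_1(K)=c_1(E)$ and $K$ is semistable, and therefore stable by coprimality. On the other hand,
\[K|_\ell\cong V|_{\ell_1}(b)\oplus(E_1|_\ell\otimes E_2').\]
As $u\to\infty$, the largest splitting number of $K|_\ell$ tends to infinity, while all except the largest and the smallest stay fixed.

If $K$ were a tensor product, these numbers would be the sums $x_i+y_j$ formed from two non-increasing sequences of length at least two. As $r\geq6$, none of the positions $(1,2)$, $(2,1)$, $(2,2)$ is the first or the last. So
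\[x_1+y_1=(x_1+y_2)+(x_2+y_1)-(x_2+y_2)\]
would be bounded independently of $u$. Thus $K$ is not a tensor product for $u\gg0$.
\end{proof}

\section{Proof of Theorem \ref{cases}}

The cases $r=1$ and $r\geq\dim(X)$ are already settled, and stability follows from Lemma \ref{stable}. So Theorem \ref{cases} is a consequence of the three lemmas below. The bundles are classical. We recall their construction and check stability, because we need them in positive characteristic as well. We regard $\PP^n$ as the space of lines in a vector space $U$, and put $Q=(U\otimes\OO)/\OO(-1)$.

\begin{lemma}
The properties $\EP(4,2,1)$ and $\EP(4,3,1)$ hold.
\end{lemma}

\begin{proof}
We use the monad of Horrocks and Mumford \cite{HM}. Let $U$ have basis $e_i$ with $i\in\mathbf{Z}/5$, and put $\alpha_i=e_{i+2}\wedge e_{i+3}$ and $\beta_i=e_{i+1}\wedge e_{i+4}$. The pairs $(\alpha_i,\beta_i)$ define a map $\OO^{\oplus5}\to(\bigwedge^2Q)^{\oplus2}$.

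This map is injective on fibers. Indeed, suppose that $x\neq0$ divides both $\sum t_i\alpha_i$ and $\sum t_i\beta_i$. Both are then decomposable, and the Pl\"ucker relations read $t_it_{i+2}=0$ and $t_it_{i+1}=0$. So at most one $t_i$ is nonzero. Since the planes of $\alpha_i$ and $\beta_i$ meet only in $0$, all $t_i$ vanish.

We have $\alpha_i\wedge\beta_j=0$ for $i\neq j$. So the image is isotropic for the perfect pairing $\alpha\wedge\beta'-\beta\wedge\alpha'$, which takes values in $\bigwedge^4Q=\OO(1)$. After twisting we obtain a monad
\[\OO(-1)^{\oplus5}\to\Omega^2(2)^{\oplus2}\to\OO^{\oplus5},\]
whose cohomology $F$ has rank two and $c_1(F)=-1$. From $H^0(\Omega^2(2))=0$ we get $H^0(F)=0$ and $H^1(F)\neq0$. Thus $F$ is stable and there is a nonsplit extension
\[0\to F\to F'\to\OO\to0.\]
Every nonzero subsheaf of $F$ has negative degree. A nonzero saturated subsheaf of $F'$ of degree $\geq0$ would therefore map isomorphically to $\OO$ and split the extension. So $F'$ is stable of rank three and degree $-1$. Now apply Theorem \ref{main}, whose proof gives $\EP(n,r,1)$, to $F$ and $F'$.
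\end{proof}

The monad also gives $c_2(F)=4$. Since $4c_2-c_1^2=15$ is squarefree, $F$ is not a twist of a Frobenius pullback. Lemmas \ref{full} and \ref{transfer} now give the assertion of Example \ref{example}.

\begin{lemma}
The property $\EP(n,n-1,n-1)$ holds for every $n\geq3$.
\end{lemma}

\begin{proof}
We use Tango's bundle \cite{Tango} (see also \cite{Cascini}, over $\mathbf{C}$). Let $U$ have basis $e_0,\dots,e_n$ and let $W$ have basis $t_1,\dots,t_{2n-1}$. Define $\omega:\bigwedge^2U\to W$ by $\omega(e_i\wedge e_j)=t_{i+j}$ for $i<j$. Any plane in $U$ has a basis $x,y$ whose first nonzero coordinates have indices $i<j$, and then $t_{i+j}$ occurs in $\omega(x\wedge y)$. So $\omega$ kills no nonzero decomposable vector. It therefore embeds the subbundle $K=Q(-1)$ of $\bigwedge^2U\otimes\OO$, with fibers $x\wedge U$, as a subbundle of $W\otimes\OO$. The quotient $F$ has rank and degree $n-1$.

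Along the line $x=x_0e_0+x_1e_1$, the image of $K$ is spanned by $t_1$ and the vectors $x_0t_j+x_1t_{j+1}$ for $2\leq j\leq n$. So $F$ restricts there to $\OO(n-1)\oplus\OO^{\oplus n-2}$. By Theorem \ref{powers} it remains to prove that $F$ is stable. For this it suffices that $H^0((\bigwedge^qF)(-q))=0$ for $1\leq q\leq n-2$.

The bundle $\bigwedge^qF$ has a left resolution with terms $D^iK\otimes\bigwedge^{q-i}W$, where $D^i$ denotes the divided power. So it is enough to show that $H^i((D^iK)(-q))=0$ for $0\leq i\leq q$. This is clear for $i=0$. Let $i\geq1$ and put $s=n-1-q\geq1$. By Serre duality we must show that
\[H^{n-i}\big(\PP^n,\mathrm{Sym}^i(K^\vee)(-s-2)\big)=0.\]
Let $\mathcal{S}$ and $\mathcal{Q}$ be the tautological subbundle and quotient on $\Gr=\Gr(2,U)$. The variety of lines in $K$ is the flag variety $\mathrm{Fl}(1,2;U)$, and the group above is $H^{n-i}$ of the line bundle $\OO_{\Gr}(i)\boxtimes\OO_{\PP^n}(-s-2)$ on it. Pushing forward along the $\PP^1$-bundle $\mathrm{Fl}(1,2;U)\to\Gr$ identifies it with
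\[H^{n-i-1}\big(\Gr,(D^s\mathcal{S})(i-1)\big),\qquad\text{where }n-i-1\geq s.\]
Now twist the exact sequence
\[0\to D^s\mathcal{S}\to D^sU\otimes\OO\to D^{s-1}U\otimes\mathcal{Q}\to\dots\to U\otimes{\textstyle\bigwedge^{s-1}}\mathcal{Q}\to{\textstyle\bigwedge^s}\mathcal{Q}\to0\]
by $\OO(i-1)$. Each $(\bigwedge^j\mathcal{Q})(i-1)$ is the direct image of a nef line bundle on the variety of complete flags. Such line bundles have no higher cohomology, and the multiplication maps between their spaces of sections are surjective \cite[II.4.5, II.14.20]{Jantzen}. By the first fact, the cohomology of $(D^s\mathcal{S})(i-1)$ is computed by the global sections of this resolution, which has length $s$. By the second, $\bigwedge^sU\otimes H^0(\OO(i-1))\to H^0((\bigwedge^s\mathcal{Q})(i-1))$ is surjective, and hence so is the last differential. The cohomology therefore vanishes in all degrees $\geq s$.
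\end{proof}

\begin{lemma}
If $\mathrm{char}(k)\neq2$, then $\EP(5,3,3)$ and $\EP(5,4,1)$ hold.
\end{lemma}

\begin{proof}
We use Horrocks's bundle \cite{Horrocks}. Let $U=U_1\oplus U_2$ be a six-dimensional symplectic space with $U_1,U_2$ Lagrangian. Let $N=\ker(Q\to\OO(1))$ be the null correlation bundle, with fibers $x^\perp/x$. It satisfies $H^0(N)=0$ and $h^1(N(-1))=1$, so the Euler sequence gives $h^0(N\otimes N)\leq h^0(N\otimes Q)\leq1$. The symplectic form splits $\bigwedge^2N=\OO\oplus B$. Hence $H^0(B)=0$, and the wedge product is a perfect symmetric pairing on $B$.

Contracting a generator of $\bigwedge^3U_i$ with $\langle x,-\rangle$ defines a section $s_i$ of $B(1)$. It vanishes when $x\in U_i$. Otherwise it represents the image of $U_i\cap x^\perp$ in $x^\perp/x$, which is a Lagrangian plane. If $x\notin U_1\cup U_2$, the two planes are distinct, because $(U_1\cap x^\perp)\oplus(U_2\cap x^\perp)$ has dimension four. So $s_1+s_2$ and $s_1-s_2$ vanish nowhere. They are orthogonal since $s_i\wedge s_i=0$, and so they define a monad
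\[\OO(-1)\to B\to\OO(1).\]
Its cohomology $F$ has rank three and $c_1(F)=0$. From $c_2(N)=1$ we get $c_2(B)=2$ and $c_2(F)=3$. The monad and its dual show that $H^0(F)=H^0(F^\vee)=0$ and $H^1(F(-1))\neq0$. In particular $F$ is stable.

Suppose that $F\cong\End_0(F_0)$ with $F_0$ of rank two. Then $4c_2(F_0)-c_1(F_0)^2=3$, so a twist of $F_0$ has $c_1=-1$ and $c_2=1$. This is impossible, since Riemann--Roch on $\PP^3$ forces $c_1c_2$ to be even. By Lemma \ref{recognize}(4), $F$ is full, and Lemma \ref{full} gives $\EP(5,3,3)$.

Finally, take a nonsplit extension $0\to F\to F'\to\OO(1)\to0$. A saturated subsheaf of $F'$ of positive degree meets $F$ in a saturated subsheaf of degree zero, that is, in $0$ or $F$. In the first case it would split the extension, and in the second it is all of $F'$. So $F'$ is stable of rank four and degree one, and the proof of Theorem \ref{main} gives $\EP(5,4,1)$.
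\end{proof}

\end{document}
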